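\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of sharp boundary and global regularity for degenerate fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp boundary and global $C^{1,\alpha}$ estimates of Ara\'ujo and Sirakov for equations modeled on $|Du|^\gamma F(D^2u)=f$. A test function with one concave corner yields H\"older estimates of every order less than one, which survive the subtraction of any affine function. One blow-up argument then gives the optimal exponents. No earlier result on degenerate equations is used, and the boundary estimate needs no Harnack inequality and no regularity theorem for uniformly elliptic equations. Continuous coefficients are covered without the a priori $C^1$ estimates assumed in the original statement.
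\end{abstract}

\section{Introduction}

The purpose of this note is to give a simple proof of the optimal regularity, up to the boundary, of viscosity solutions of
\begin{equation}\label{model}
|Du|^\gamma F(D^2u)=f(x)
\end{equation}
in a bounded $C^2$ domain $\Omega\subset\rn$. Here $\gamma\ge0$, the function $f$ is continuous and bounded, and for all symmetric matrices $M,N$
\begin{equation}\label{H}
F(0)=0,\qquad \Mm(M-N)\le F(M)-F(N)\le \Mp(M-N),
\end{equation}
where $\mathcal M^\pm$ are the Pucci operators with constants $0<\lambda\le\Lambda$.

Besides the smoothness of the boundary datum, two things limit the H\"older exponent of $Du$. One is the degeneracy: $|Du|^\gamma\Delta u$ is constant for $u=x_n^{1+1/(1+\gamma)}$ in $\{x_n>0\}$. The other is the interior regularity of the homogeneous equation. There are $\alpha_F\in(0,1]$ and $C_F$ such that
\begin{equation}\label{I}
F(D^2h)=0\ \text{ in } B_1\quad\Longrightarrow\quad [Dh]_{C^{0,\alpha_F}(B_{1/2})}\le C_F\|h\|_{L^\infty(B_1)},
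\end{equation}
and we fix any such pair. One pair depends only on $n,\lambda,\Lambda$, and $\alpha_F=1$ is admissible for convex or concave $F$, see \cite{CC}. In general $\alpha_F$ may have to be very small \cite{NV}.

Imbert and Silvestre \cite{IS} proved interior $C^{1,\alpha}$ estimates for \eqref{model} with a small exponent, and Birindelli and Demengel \cite{BD} carried them to the boundary. The sharp interior result is due to Ara\'ujo, Ricarte and Teixeira \cite{ART}. Ara\'ujo and Sirakov \cite{AS} found the sharp boundary and global exponents, and showed that $\alpha_F$ plays no role at the boundary. Their theorem is the one we prove.

\smallskip

We write $\Omega_r^+=\Omega\cap B_r$ and $\Omega_r'=\partial\Omega\cap B_r$, and assume $0\in\partial\Omega$. Solutions are understood as in \cite{CIL}, and are continuous up to $\Omega_1'$. Since $\Omega$ is $C^2$, there is $r_0\in(0,1/8]$ such that for each $z\in\Omega'_{3/4}$, after a rotation,
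\begin{equation}\label{graph}
B_1\cap r_0^{-1}(\Omega-z)=B_1\cap\{x_n>a(x')\},\qquad a\ \text{continuous},\quad |a(x')|\le|x'|^2 .
\end{equation}
Constants are called universal if they depend only on $n,\gamma,\lambda,\Lambda$, the exponent $\alpha'$ below, and the $C^2$ character of $\partial\Omega$. In interior and global estimates they may also depend on $\tau,\alpha_F,C_F$.

For the model equation the result reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{AS}}]\label{main}
Assume \eqref{H}. Let $u$ solve \eqref{model} in $\Omega$, with $g=u|_{\partial\Omega}\in C^{1,\alpha'}(\Omega_1')$, $0<\alpha'<1$. Given $0<\tau<\alpha_F$, set
$$
\alpha=\min\Big\{\alpha',\frac1{1+\gamma}\Big\},\qquad \beta=\min\{\alpha,\tau\},
$$
and $A=\|u\|_{L^\infty(\Omega_1^+)}+\|g\|_{C^{1,\alpha'}(\Omega_1')}+\|f\|_{L^\infty(\Omega_1^+)}^{1/(1+\gamma)}$. Then, with universal constants,
\begin{equation}\label{bdry}
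|u(x)-u(x_0)-Du(x_0)\cdot(x-x_0)|\le CA\,|x-x_0|^{1+\alpha}\quad\text{for } x\in\Omega^+_{1/2},\ x_0\in\Omega'_{1/2},
\end{equation}
and
\begin{equation}\label{glob}
\|u\|_{C^{1,\beta}(\Omega^+_{1/2})}\le CA.
\end{equation}
\end{thm}

We shall work directly with the more general equation
\begin{equation}\label{general}
H(|Du|,x)\,F(D^2u,x)=f(x),
\end{equation}
where $H$ is continuous, $H(t,x)\ge\lambda t^\gamma$, and for a nondecreasing modulus of continuity $\omega$
\begin{equation}\label{HH}
F(\cdot,x)\ \text{satisfies \eqref{H}},\qquad |F(M,x)-F(M,y)|\le\omega(|x-y|)\,\|M\| .
\end{equation}
Here $\|M\|$ is the operator norm. Now $\alpha_F,C_F$ are such that \eqref{I} holds for all the frozen operators $F(\cdot,x_0)$; see also Remark \ref{nonunif}.

\begin{thm}\label{gen}
Theorem \ref{main} holds for \eqref{general} under \eqref{HH}, with constants that also depend on~$\omega$.
\end{thm}

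\begin{remark}
This is \cite[Theorem 1.2]{AS} without the hypothesis that the equation admits global $C^{1,\bar\omega}$ estimates. That hypothesis was expected to be superfluous in \cite[Remark 1.5]{AS}.
\end{remark}

\begin{remark}
The usual normalization $F(0)=0$ is implicit in \cite{AS}, and is needed. For $\gamma>0$ the functions $\frac12(\eps-x_n)_+^2$ solve $|Du|^\gamma(\Delta u-1)=0$ in $\{x_n>0\}$, and violate \eqref{bdry} as $\eps\to0$.
\end{remark}

The proof in \cite{AS} builds on the regularity theorems of \cite{BD, ART} for degenerate equations and of \cite{C, SS, W} for uniformly elliptic ones. It runs two compactness and iteration schemes, and separates cases according to the size of the gradient. Global estimates for more general degeneracy laws were later obtained in \cite{BBLL, WJ}, by way of Lipschitz estimates up to the boundary.

The most direct earlier proof of \eqref{bdry} that we know, and the closest to ours, is by Li, Li and Wang \cite{LLW}. They treat the model equation, on domains rougher than ours. As in \cite{IS}, they subtract affine functions from $u$, which turns $|Du|$ into $|Du+q|$ with an uncontrolled vector $q$. Large and small $q$ are then handled separately three times: in the boundary barrier, in the passage to the limit, and in the interior modulus of continuity. The last is quoted from \cite{IS}, and rests for small $q$ on the Harnack inequality of \cite{I}. Their iteration is driven by the boundary $C^{2,\alpha}$ theorem of \cite{SS}.

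Two observations let us dispense with these alternatives and with all the regularity theorems just mentioned. First, the slope of a concave profile can be made to jump over the value $|q|$ by inserting a corner, and a concave corner does no harm to a function touching from above. With such test functions the degeneracy is never seen, whatever $q$ is. This gives $C^{0,\theta}$ estimates for every $\theta<1$ (Section \ref{holder}). Second, these estimates already contain the sharp boundary regularity. Applied twice, with $2\theta>1+\alpha$, they show that blow-up limits in a half-space are linear. The same blow-up handles interior points (Section \ref{blowup}), and the two estimates are joined in Section \ref{final}.

Several of the ingredients are borrowed. The doubling of variables is the method of Ishii and Lions \cite{IL}. A test function with a corner is used in \cite[Lemma 6]{IS} to remove the factor $|Du|^\gamma$ when $f=0$; our Lemma \ref{stab} adapts that argument, and Lemma \ref{profile} carries the idea over to the estimates. A barrier is steepened by a linear term, for bounded $q$, in \cite[Lemma 3.2]{LLW}. Deducing estimates from Liouville theorems goes back to Simon \cite{Si}. We follow the form given to this method by Serra \cite{Se} and by Ros-Oton and Serra \cite{RS}, who also use tangential increments to classify solutions in a half-space.

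\section{H\"older estimates independent of the slope}\label{holder}

We begin with the three textbook facts that will be quoted. The third, like \eqref{I}, is used only for the global estimate. In (B) and (C), $G=G(M)$ satisfies \eqref{H}.

\begin{itemize}
\item[(A)] \cite[Theorem 3.2]{CIL}. Let $v_1,v_2$ be continuous, and let $v_1(x)-v_2(y)-\phi(x,y)$ have a local maximum at $(x,y)$, near which $\phi$ is $C^2$. Put $J=D^2\phi(x,y)$. For each $b>0$ there are $X,Y$ with $(D_x\phi,X)\in\bar J^{2,+}v_1(x)$, $(-D_y\phi,Y)\in\bar J^{2,-}v_2(y)$ and
$$
-(b+\|J\|)I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le J+b^{-1}J^2 .
$$
\item[(B)] \cite[Theorem 5.3]{CC}. The difference $w$ of two solutions of $G(D^2v)=0$ satisfies $\Mp(D^2w)\ge0$, for a Pucci operator whose constants depend only on $n,\lambda,\Lambda$.
\item[(C)] \cite[Theorem 4.1]{CIL}, \cite[Proposition 4.14, Corollary 5.4]{CC}. The Dirichlet problem for $G(D^2h)=0$ in a ball $B$, with continuous datum, has a unique solution. Its modulus of continuity in $\overline B$ depends only on $n,\lambda,\Lambda$, $B$ and the datum.
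\end{itemize}

Let $F$ satisfy \eqref{HH} and let $\eps>0$. We say that $v\in\Sc_F(\eps)$ in an open set $U$ if $v\in C(\overline U)$ and, for \emph{some} $q\in\rn$,
$$
-\eps^{1+\gamma}\le|Dv+q|^\gamma F(D^2v,x)\le\eps^{1+\gamma}\quad\text{in } U
$$
in the viscosity sense. If $v\in\Sc_F(\eps)$, $\ell$ is affine and $r,\kappa>0$, then
\begin{equation}\label{scale}
\frac{(v-\ell)(x_0+r\,\cdot)}{\kappa}\in\Sc_{\tilde F}\bigg(\frac{\eps\, r^{1+\frac1{1+\gamma}}}{\kappa}\bigg),\qquad
\tilde F(M,x)=\frac{r^2}{\kappa}F\Big(\frac{\kappa}{r^2}M,\,x_0+rx\Big).
\end{equation}
The operator $\tilde F$ has the same constants $\lambda,\Lambda,\alpha_F,C_F$ as $F$, and the modulus $\omega(r\,\cdot)$.

The main result of this section is the following.

\begin{thm}\label{hold}
Let $0<\theta<1$. There are $C,\delta>0$, depending only on $n,\lambda,\Lambda,\theta$, with the following properties.
\begin{itemize}
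\item[\rm(a)] Let $U$ be open, with $0\in U\subset B_1\cap\{x_n>-s\}$. Suppose $v\in C(\overline U)$ satisfies $v\le1$ and $|Dv+q|^\gamma\Mp(D^2v)\ge-1$ in $U$ for some $q\in\rn$, and $v\le0$ on $\partial U\cap B_1$. Then $v(0)\le Cs^\theta$.
\item[\rm(b)] If $v\in\Sc_F(1)$ in $B_1$, $|v|\le1$ and $\omega(2)\le\delta$, then $|v(x)-v(0)|\le C|x|^\theta$ in $B_1$.
\end{itemize}
\end{thm}

Note that both $v$ and $-v$ satisfy a differential inequality as in (a) when $v\in\Sc_F(1)$. The two parts are proved with the same profile.

\begin{lemma}\label{profile}
Given $q\in\rn$ and $L\ge24$, there is a continuous function $\psi$ on $[0,2]$, with $0\le\psi(t)\le2Lt^\theta$, such that for each $t\in(0,2)$ some smooth function $\varphi\ge\psi$ on $(0,2)$ satisfies $\varphi(t)=\psi(t)$,
\begin{equation}\label{der}
\varphi''(t)=-\theta(1-\theta)m,\qquad 0<\frac{\varphi'(t)}{t}\le2m,\qquad\text{where } m=Lt^{\theta-2}\ge \frac L4,
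\end{equation}
and
\begin{equation}\label{gap}
|q+\varphi'(t)e+\xi|\ge1\qquad\text{whenever } |e|=1,\ |\xi|\le4 .
\end{equation}
\end{lemma}

\begin{proof}
Define $t_0$ by $\theta Lt_0^{\theta-1}=|q|-6$, with $t_0=\infty$ if $|q|\le6$, and set
$$
\psi(t)=Lt^\theta+12\min\{t,t_0\}.
$$
If $t\le t_0$ take $\varphi(r)=Lr^\theta+12r$, so that $\varphi'(t)\ge|q|+6$. If $t>t_0$ take $\varphi(r)=Lr^\theta+12t_0$, so that $0<\varphi'(t)\le|q|-6$. This gives \eqref{gap}. The bounds on $\psi$ and $\varphi'$ follow from $12t\le Lt^\theta$ on $[0,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hold}]
Put $c_0=\lambda\theta(1-\theta)$ and $\delta=c_0/13$. Fix $L\ge24$ with $c_0L/4>1+4n\Lambda$, and let $\psi$ be given by Lemma \ref{profile}.

(a) We may assume $s\le1$. The function $v(x)-\psi(x_n+s)-2|x|^2$ is nonpositive on $\partial U$. Suppose it has a positive maximum at $x\in U$, and let $t=x_n+s$. The point $x$ is still a maximum point when $\psi$ is replaced by $\varphi$. The test function has gradient $\varphi'(t)e_n+4x$ there, so by \eqref{gap} and \eqref{der}
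$$
-1\le\Mp\big(\varphi''(t)\,e_n\otimes e_n+4I\big)\le-c_0m+4n\Lambda .
$$
This contradicts the choice of $L$. Hence $v(0)\le\psi(s)\le2Ls^\theta$.

(b) It is enough to show that
$$
v(x)-v(y)-\psi(|x-y|)-2|x|^2-2|y|^2\le0\quad\text{in }\overline{B_1}\times\overline{B_1},
$$
and then to take one of the two points at the origin. Suppose there is a positive maximum at $(x,y)$. Then $x,y\in B_1$ and $t=|x-y|>0$, and again we may replace $\psi$ by $\varphi$. With $e=(x-y)/t$, the Hessian of $\varphi(|x-y|)$ is
$$
J=\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix},\qquad Z=\varphi''(t)\,e\otimes e+\frac{\varphi'(t)}t(I-e\otimes e),\qquad\|J\|\le4m .
$$
Apply (A) to $v_1=v-2|\cdot|^2$ and $v_2=v+2|\cdot|^2$, with $b=8m$. We obtain
$$
(\varphi'(t)e+4x,\,X+4I)\in\bar J^{2,+}v(x),\qquad(\varphi'(t)e-4y,\,Y-4I)\in\bar J^{2,-}v(y),
$$
with $\|Y\|\le12m$. Testing the matrix inequality on the vectors $(\xi,\xi)$ and $(e,-e)$ gives
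$$
X\le Y,\qquad (X-Y)e\cdot e\le4\varphi''(t)+\varphi''(t)^2/m\le3\varphi''(t),
$$
so $\Mp(X-Y)\le-3c_0m$. By \eqref{gap}, \eqref{HH} and $m\ge4$,
$$
-2\le F(X+4I,x)-F(Y-4I,y)\le-3c_0m+8n\Lambda+\delta(12m+4)\le-2c_0m+8n\Lambda,
$$
which is the same contradiction as before.
\end{proof}

\section{Pointwise gradient estimates}\label{blowup}

In this section we obtain the sharp expansion at one point, which may lie on the boundary or in the interior. The exponents $\alpha,\beta$ are those of Theorem \ref{main}, and from now on universal constants may depend on $\omega$.

\begin{thm}\label{point}
Let $w\in\Sc_F(1)$ in $U$, with $|w|\le1$. Assume that one of the following holds:
\begin{itemize}
\item[\rm(a)] $\mu=\alpha$, $U=B_1\cap\{x_n>a(x')\}$ with $a$ as in \eqref{graph}, and $|w(x)|\le|x|^{1+\alpha}$ on $\partial U\cap B_1$;
\item[\rm(b)] $\mu=\beta$ and $U=B_1$.
\end{itemize}
Then there is an affine function $\ell$ such that, for a universal $C$,
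$$
\|\ell\|_{L^\infty(B_1)}\le C\qquad\text{and}\qquad|w(x)-\ell(x)|\le C|x|^{1+\mu}\quad\text{in } U .
$$
\end{thm}

Two lemmas prepare the blow-up. The first one identifies the limit equation, again by means of a corner.

\begin{lemma}\label{stab}
Let $v_k\in\Sc_{F_k}(\eps_k)$ in a ball $B$, with $\eps_k\to0$. Suppose that $v_k\to v$ and, for each $M$, $F_k(M,\cdot)\to G(M)$ uniformly in $B$, where $G$ satisfies \eqref{H}. Then $G(D^2v)=0$ in $B$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $v$ is a subsolution. If it is not, there is a quadratic polynomial $P$, with Hessian $M$, such that $G(M)<0$ and $v-P$ has a strict local maximum at some $x_0\in B$. By \eqref{H}, $Me=-\nu e$ for some unit vector $e$ and some $\nu>0$. Let $q_k$ be the vector associated with $v_k$, and set
$$
b_k(x)=\nu^{-1}e\cdot(q_k+DP(x)),\qquad\text{so that }\ Db_k=-e .
$$
Up to additive constants, $v_k-P+\eps_k|b_k|$ converges uniformly to $v-P$. So it has local maxima at points $x_k\to x_0$. Choose $\sigma_k=\pm1$ with $\sigma_kb_k(x_k)=|b_k(x_k)|$, and let $Q_k=P-\eps_k\sigma_kb_k$. Then $v_k-Q_k$ also has a local maximum at $x_k$, and
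$$
|q_k+DQ_k(x_k)|\ge\sigma_ke\cdot(q_k+DQ_k(x_k))=\nu|b_k(x_k)|+\eps_k\ge\eps_k .
$$
Hence $F_k(M,x_k)\ge-\eps_k$. In the limit $G(M)\ge0$, a contradiction.
\end{proof}

The second lemma classifies the limits. We write $\rn_+=\{x_n>0\}$ and $B_R^+=B_R\cap\rn_+$.

\begin{lemma}\label{liouville}
Let $G$ satisfy \eqref{H}, and let $v\in C(\overline V)$ solve $G(D^2v)=0$ in $V$, with $|v(x)|\le C(1+|x|)^{1+\mu}$ for some $0<\mu<1$.
\begin{itemize}
\item[\rm(a)] If $V=\rn_+$ and $v=0$ on $\partial V$, then $v$ is a multiple of $x_n$.
\item[\rm(b)] Let $V=\rn$, and let $G$ be a locally uniform limit of operators $G_k$ which satisfy \eqref{H} and \eqref{I} with the same constants. If $\mu<\alpha_F$, then $v$ is affine.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $\theta<1$ with $2\theta>1+\mu$. Suppose $w\in C(\overline{\rn_+})$ vanishes on $\{x_n=0\}$ and $\Mp(D^2w)\ge0$. Theorem \ref{hold}(a), rescaled to $B_R(x)\cap\rn_+$, gives
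\begin{equation}\label{decay}
w(x)\le C\,(x_n/R)^\theta\,\|w\|_{L^\infty(B_{2R}^+)}\qquad\text{for } x\in B_R^+ .
\end{equation}
Taking $w=\pm v$ we get, for all $R\ge1$,
\begin{equation}\label{once}
|v(x)|\le CR^{1+\mu-\theta}x_n^\theta\qquad\text{in } B_R^+ .
\end{equation}
Now let $w=v(\cdot+z)-v$, where $z_n=0$ and $|z|\le1$. Then $|w|\le CR^{1+\mu-\theta}$ in $B_R^+$. Indeed, at points with $x_n\le1$ this follows from \eqref{once}. At points with $x_n>1$ it follows from Theorem \ref{hold}(b) rescaled to $B_{x_n}(x)$, since $|v|\le CR^{1+\mu-\theta}x_n^\theta$ in that ball. By (B) we may apply \eqref{decay} to $w$, and so
$$
w(x)\le CR^{1+\mu-2\theta}x_n^\theta\longrightarrow0\qquad\text{as } R\to\infty .
$$
Since $x$ and $z$ are arbitrary, $v$ depends only on $x_n$. By \eqref{H} the equation then says that $v''=0$ in the viscosity sense, so $v$ is linear.

(b) Let $h_k$ solve $G_k(D^2h_k)=0$ in $B_R$, with $h_k=v$ on $\partial B_R$. By (C) a subsequence converges uniformly in $\overline{B_R}$. The limit solves $G=0$ by Lemma \ref{stab}, so it is $v$ by uniqueness. Thus $v$ inherits \eqref{I}, and $[Dv]_{C^{0,\alpha_F}(B_{R/2})}\le CR^{\mu-\alpha_F}\to0$ as $R\to\infty$.
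\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Let $\Lc$ be the space of multiples of $x_n$ in case (a), and of all affine functions in case (b). For dyadic radii $r=1,\frac12,\frac14,\dots$ set
$$
E(r)=\min_{\ell\in\Lc}\|w-\ell\|_{L^\infty(U\cap B_r)}\le1,
$$
and let $\ell_r$ be a minimizer.

\smallskip
\emph{Step 1: reduction to the decay of $E$.} Let $K\ge1$, let $\rho$ be dyadic, and suppose that $E(r)\le Kr^{1+\mu}$ for all dyadic $r\ge\rho$. For such $r<1$ we have $|\ell_r-\ell_{2r}|\le5Kr^{1+\mu}$ in $U\cap B_r$, which contains the ball $B_{r/4}(re_n/2)$. Hence $|\ell_r-\ell_{2r}|\le CKr^\mu R$ in $B_R$ for $R\ge r$. Summing a geometric series, we get
\begin{equation}\label{tele}
\|w-\ell_\rho\|_{L^\infty(U\cap B_R)}\le CKR^{1+\mu}\quad\text{for }\rho\le R\le1,\qquad\|\ell_\rho\|_{L^\infty(B_1)}\le CK .
\end{equation}
So it suffices to find a universal $K$ such that $E(r)\le Kr^{1+\mu}$ for all dyadic $r$. Any limit point of $\ell_\rho$ as $\rho\to0$ is then the required function.

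\smallskip
\emph{Step 2: blow-up.} Suppose there is no such $K$. Then for each $k\in\mathbb N$ there are $w_k$, $U_k$ and an operator as in the statement, with $E_k(r)>kr^{1+\mu}$ for some dyadic $r$. Let $r_k$ be the largest such radius, and $\ell^k$ the corresponding minimizer. Since $E_k\le1$, we have $r_k<1$ and $r_k\to0$. Moreover $E_k(r_k)\le E_k(2r_k)\le4kr_k^{1+\mu}$, so \eqref{tele} holds with $\rho=r_k$ and $K=4k$. Therefore the functions
$$
v_k(x)=\frac{(w_k-\ell^k)(r_kx)}{k\,r_k^{1+\mu}},\qquad x\in V_k=r_k^{-1}U_k,
$$
satisfy
\begin{equation}\label{far}
|v_k(x)|\le C(1+|x|)^{1+\mu},\qquad\min_{\ell\in\Lc}\|v_k-\ell\|_{L^\infty(V_k\cap B_1)}>1 .
\end{equation}
By \eqref{scale} and $\mu\le1/(1+\gamma)$, we have $v_k\in\Sc_{F_k}(1/k)$ for operators $F_k$ with modulus $\omega(r_k\,\cdot)$.

Let $V=\rn_+$ in case (a) and $V=\rn$ in case (b). Each compact subset of $V$ lies in $V_k$ for large $k$, and the $v_k$ are equicontinuous on it by Theorem \ref{hold}(b). Along a subsequence, $v_k\to v$ locally uniformly in $V$, and $F_k(\cdot,0)\to G$ locally uniformly. Since $\omega(r_k\,\cdot)\to0$, Lemma \ref{stab} gives $G(D^2v)=0$ in $V$. In case (b), $v$ is affine by Lemma \ref{liouville}(b), and this contradicts \eqref{far}.

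\smallskip
\emph{Step 3: the boundary values in case} (a). Here $\ell^k=c_kx_n$, and $|c_k|\le Ck$ by \eqref{tele}. Fix $R\ge1$ and let $k$ be large. The assumptions on $a$ and on the boundary values give
$$
V_k\cap B_{2R}\subset\{x_n>-\eta_k\},\qquad|v_k|\le\eta_k\ \text{ on }\partial V_k\cap B_{2R},
$$
where $\eta_k=CR^2(k^{-1}+r_k^{1-\alpha})\to0$. For $x\in V_k\cap B_R$, apply Theorem \ref{hold}(a) with $\theta=1/2$ to $(\pm v_k-\eta_k)/(CR^2)$ in $V_k\cap B_1(x)$. We obtain
\begin{equation}\label{strip}
|v_k(x)|\le\eta_k+CR^2(x_n+\eta_k)^{1/2}\qquad\text{in } V_k\cap B_R .
\end{equation}
So $v$ extends continuously by zero to $\{x_n=0\}$, and $v=cx_n$ by Lemma \ref{liouville}(a). For each $s>0$, $v_k\to cx_n$ uniformly in $B_1\cap\{x_n\ge s\}$, while \eqref{strip} controls $v_k$ in the rest of $V_k\cap B_1$. Letting $k\to\infty$ and then $s\to0$, we find that $\|v_k-cx_n\|_{L^\infty(V_k\cap B_1)}\to0$. This contradicts \eqref{far}.
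\end{proof}

\section{Proof of the main result}\label{final}

\begin{proof}[Proof of Theorems \ref{main} and \ref{gen}]
Since $H(t,x)\ge\lambda t^\gamma$, we have $u\in\Sc_F(\lambda^{-1/(1+\gamma)}A)$ in $\Omega_r^+$ for every $r<1$. Nothing else about the equation will be used. If $A=0$ there is nothing to prove, so by \eqref{scale} we may assume $A=1$.

\smallskip
\emph{The boundary estimate.} Let $z\in\Omega'_{3/4}$. As $g\in C^{1,\alpha'}$, there is an affine function $p$ with universally bounded coefficients such that $|g(y)-p(y)|\le C|y-z|^{1+\alpha}$ on $\partial\Omega\cap B_{r_0}(z)$. By \eqref{graph} and \eqref{scale}, Theorem \ref{point}(a) applies after a rotation to $(u-p)(z+r_0\,\cdot)/\kappa$, for a large universal $\kappa$. It yields an affine function $\ell_z$ with universally bounded coefficients such that
\begin{equation}\label{atz}
|u(y)-\ell_z(y)|\le C|y-z|^{1+\alpha}\qquad\text{for } y\in\Omega_1^+ ,
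\end{equation}
the inequality being trivial for $|y-z|\ge r_0$. This proves \eqref{bdry}.

\smallskip
\emph{The global estimate.} Let $x\in\Omega^+_{1/2}$ and $d=\operatorname{dist}(x,\partial\Omega)<1/2$. Choose $z\in\Omega'_{3/4}$ with $|x-z|\le2d$: a nearest boundary point if $d<1/4$, and the origin otherwise. By \eqref{atz}, $|u-\ell_z|\le Cd^{1+\alpha}$ in $B_d(x)$. Since $\alpha\le1/(1+\gamma)$, \eqref{scale} shows that Theorem \ref{point}(b) applies to
$$
\frac{(u-\ell_z)(x+d\,\cdot)}{\kappa\, d^{1+\alpha}}
$$
for a large universal $\kappa$. Scaling back, we get an affine function $\ell_x$ such that
$$
|u(y)-\ell_x(y)|\le Cd^{\alpha-\beta}|y-x|^{1+\beta},\qquad|\ell_x(y)-\ell_z(y)|\le Cd^{1+\alpha}\qquad\text{for } y\in B_d(x).
$$
The second inequality gives $|D\ell_x|\le C$. Together with \eqref{atz}, it also gives
$$
|u(y)-\ell_x(y)|\le C|y-z|^{1+\alpha}+Cd^\alpha|y-x|\le C|y-x|^{1+\alpha}\qquad\text{for } y\in\Omega_1^+\setminus B_d(x).
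$$
As $\beta\le\alpha$, we have shown that for every $x\in\Omega^+_{1/2}\cup\Omega'_{1/2}$
\begin{equation}\label{all}
|u(y)-\ell_x(y)|\le C|y-x|^{1+\beta}\qquad\text{for } y\in\Omega_1^+ .
\end{equation}
In particular $u$ is differentiable at $x$, and $|Du(x)|=|D\ell_x|\le C$.

Finally, let $x,\bar x$ be two such points and $s=|x-\bar x|$. By \eqref{all}, $|\ell_x-\ell_{\bar x}|\le Cs^{1+\beta}$ in $\Omega\cap B_{s/2}(x)$. By \eqref{graph}, this set contains a ball of radius $r_0s/4$. Hence $|Du(x)-Du(\bar x)|\le Cs^\beta$, and \eqref{glob} follows.
\end{proof}

\begin{remark}\label{nonunif}
If $\alpha_F$ is defined as the supremum of the exponents admissible in \eqref{I}, or as the infimum over $x_0\in\overline\Omega$ of these suprema, one applies the above with any exponent between $\tau$ and $\alpha_F$. It is also unnecessary to assume that $C_F$ is the same for all $F(\cdot,x_0)$, if the constant in \eqref{glob} may depend on $F$. Indeed, Theorem \ref{point}(b) is only needed for rescalings of the given $F$. In Step 2 we then have $F_k(M,0)=t_k^{-1}F(t_kM,x_k)$ with $t_k>0$, and we may assume $x_k\to x_*\in\overline\Omega$. By \eqref{HH}, $G$ is also the limit of the operators $t_k^{-1}F(t_kM,x_*)$, which satisfy \eqref{I} with one constant. So Lemma \ref{liouville}(b) still applies.
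\end{remark}

\end{document}
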